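# A necessary and sufficient condition for the Glasner–King equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glasner and King proved that the measure-preserving actions of a countable group Γ have the same generic dynamical properties as the shift-invariant measures on 𝕋^Γ. For every countably infinite Γ we determine which families of invariant measures share this property. For amenable Γ we deduce an intrinsic characterization of the compact Γ-systems for which the equivalence theorem holds. They include the systems with specification, under a necessary faithfulness condition. Among nontrivial algebraic ℤ^d-actions they are exactly those of completely positive entropy. For arbitrary Γ we prove the equivalence for finite alphabets, hard-core models and proper colourings. The zero–one law follows in all these cases.

## 1. Introduction

Throughout, Γ is a countably infinite group with identity e. An *action* is a measure-preserving Γ-action on a standard probability space. A *dynamical property* is any isomorphism-closed class of actions. We write 𝔸 for the Polish space of actions on a fixed nonatomic space (Y,m).

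An *alphabet* is a compact metric space (K,d) with at least two points and diameter at most 1. The circle is denoted by 𝕋. The group acts on K^Γ by (γx)(g)=x(gγ). Let M_K be the space of invariant probability measures on K^Γ, with the weak* topology. We identify such a measure with the action it defines.

For a closed invariant set X⊂K^Γ, let M(X)⊂M_K be the measures carried by X. Every compact metric Γ-space X with more than one point has this form: take K=X and identify x with (gx)_{g∈Γ}.

A *setting* is a nonempty Polish space Ω with a continuous map ω↦μ_ω into some M_K. Continuity is no real restriction, since a Borel map is continuous on a dense G_δ set. Following [GK], Ω is *equivalent to* 𝔸 if each dynamical property is Baire measurable, meager or residual in Ω exactly when it is so in 𝔸.

### Previous results

- Glasner and King [GK] proved that M_𝕋 is equivalent to 𝔸. Rudolph obtained essentially the same result for ℤ.
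- Glasner and King also proved the *zero–one law* for groups with the weak Rohlin property: every Baire measurable dynamical property is meager or residual in 𝔸. Glasner, Thouvenot and Weiss [GTW2] showed that all countable groups have this property.
- Bowen, Hartman and Tamuz [BHT] extended the equivalence to full shifts over *perfect* Polish alphabets, and to stationary measures.
- For Γ=ℤ, Foreman, Rudolph and Weiss gave a sufficient condition: a continuous family is equivalent to 𝔸 if each member of a residual set of transformations is represented, up to isomorphism, densely in it. See [Fo, Lemma 12], and [GH] for a proof and a further example.
- For systems with specification, individual generic properties of invariant measures have been studied since Sigmund [Si]. There are also Krieger-type embedding theorems for ℤ and ℤ^d [QS, CM].

### New results

The *cost* of a joining λ of μ,ν∈M_K is ∫d(x(e),z(e)) dλ(x,z). Ornstein's distance d̄(μ,ν) is the least cost of a joining. For P⊂M_K put

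N_ε(P) = {ν∈M_K : d̄(ν,μ)<ε for some μ∈P}.

Topological terms in M_K always refer to the weak* topology.

For an action a on Z and a measurable f:Z→K, put f̂(y)=(f(gy))_{g∈Γ}, and let law(a,f)∈M_K be the distribution of f̂. The action a is *existentially closed* (e.c.) [BHI, GST] if the following holds. For every extension π:(Z′,a′)→(Z,a) and all alphabet-valued maps f:Z→K and h′:Z′→K′, there are h_n:Z→K′ with

law(a,(f,h_n)) → law(a′,(f∘π,h′)).

For amenable groups, the e.c. actions are the free ones.

**Theorem 1.** *Let Γ be any countably infinite group and Ω a setting. For U⊂Ω let U^ec={μ_ω : ω∈U, μ_ω is e.c.}. The following are equivalent.*

*(a) Ω is equivalent to 𝔸.*

*(b) For every nonempty open U⊂Ω, a nonmeager set of a∈𝔸 have a factor in U^ec.*

*(c) For every nonempty open U⊂Ω and every ε>0, the set N_ε(U^ec) is somewhere dense in M_K.*

Condition (c) asks only for approximation. No isomorphism or factor map has to be constructed. For amenable groups it takes a simpler form. Call μ∈M(X) *stable* if

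d̄(ν,M(X)) → 0 whenever ν→μ in M_K.

This is a pointwise version of Austin's d̄-stability of subshifts [Au].

**Theorem 2.** *Let Γ be amenable and let X⊂K^Γ be nonempty, closed and invariant. Then M(X) is equivalent to 𝔸 if and only if*

*(i) for each γ≠e some μ∈M(X) has μ{x : γx=x}<1, and*

*(ii) the stable measures are dense in M(X).*

*If Γ is torsion-free, (i) can be replaced by: M(X) is not a single point mass.*

Now let K be finite. A *partial configuration* is a map from a subset of Γ to K. It is *admissible* for X if it extends to a point of X. We call a nonempty subshift X *TSSM* if there is a finite symmetric set R∋e such that

(∗) a partial configuration ξ is admissible whenever its restriction to Rg is admissible for every g∈dom ξ.

This is a form of Briceño's topological strong spatial mixing [Br]. Examples are full shifts, shifts of finite type with a safe symbol (such as hard-core models), and proper q-colourings of a Cayley graph of degree less than q.

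**Theorem 3.** *Let Γ be any countably infinite group. Then M_K is equivalent to 𝔸 for every alphabet K, including {0,1}. So is M(X) for every TSSM subshift X on which Γ acts faithfully.*

**Corollary 4.** *Let Γ be amenable.*

*(a) If a compact metric Γ-space X satisfies (i) and has specification, or merely the mean tracing property of §6, then M(X) is equivalent to 𝔸.*

*(b) If Γ acts by automorphisms on a nontrivial compact metrizable group X and Haar measure is Bernoulli, then M(X) is equivalent to 𝔸.*

*(c) If ℤ^d acts by automorphisms on a nontrivial compact metrizable abelian group X, then M(X) is equivalent to 𝔸 if and only if Haar measure has completely positive entropy.*

**Corollary 5.** *Let 𝒞 be a dynamical property that is residual in 𝔸. For a generic action, every e.c. factor has 𝒞. For amenable Γ this covers all free factors, and for ℤ all nontrivial factors.*

Every setting equivalent to 𝔸 satisfies the zero–one law. Theorems 2 and 3 therefore extend both results of [GK].

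Some cases for ℤ, such as mixing shifts of finite type, can also be reached by combining [Fo] with Krieger-type theorems. To my knowledge, the characterizations in Theorems 1 and 2 and Corollary 4(c) are new even for ℤ, and Theorem 3 is new for general groups already for {0,1}^Γ.

## 2. Preliminaries

We use the following published results. A few more, needed only in §6, are stated there.

**(Q1)** [GK, GTW2] M_𝕋 is equivalent to 𝔸, the zero–one law holds in 𝔸, and freeness is residual in 𝔸.

**(Q2)** [Bo, Theorem 1.1] Zero Rokhlin entropy is residual in 𝔸.

**(Q3)** [AS, Theorem 1.2 and Corollaries 1.3, 1.4] Let a countable group G act with almost all orbits infinite, and let 𝓕 be an invariant σ-algebra. Write σ_G(·) for the generated invariant σ-algebra. The Rokhlin entropy relative to 𝓕 is the infimum of H(α) over countable partitions α such that σ_G(α)∨𝓕 is the whole σ-algebra. If it is zero, then σ_G(B)∨𝓕 is the whole σ-algebra for some single set B.

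**(Q4)** [OW1] The orbit relation of an action of an amenable group is, modulo null sets, an increasing union of measurable equivalence relations with finite classes.

Fix positive weights w_g with sum 1, and metrize K^Γ by d_Γ(x,z)=Σ_g w_g d(x(g),z(g)). By invariance, the cost of a joining λ equals ∫d_Γ dλ. Hence d̄ dominates the Wasserstein metric, which induces the weak* topology. Recall also that d̄ is a metric and is weak* lower semicontinuous.

Let L(Z,K) be the Polish space of measurable maps Z→K, with metric d₁(f,f′)=∫d(f,f′). Then d̄(law(a,f),law(a,f′))≤d₁(f,f′).

On 𝔸×L(Y,K), the map (a,f)↦f̂ is continuous for convergence in measure. So

Φ: 𝔸×L(Y,K) → M_K, Φ(a,f)=law(a,f)

is continuous. It is onto, because (K^Γ,μ)×[0,1] is nonatomic for every μ.

Call (a,f) *generating* if f̂ is an isomorphism from a to law(a,f). The generating pairs form a G_δ set. Indeed, the condition says that for each B in a countable dense family of sets and each n, some u∈C(K^Γ) satisfies ‖u∘f̂−1_B‖₁<1/n. Similarly:

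(2.1) *For every standard probability space Z, a residual set of h∈L(Z,𝕋) generate the σ-algebra of Z.*

Here the open condition for B is dense because we can approximate h by a finite-valued map and then split each value into two nearby values according to B.

In the definition of e.c. it suffices to consider finite-valued f and h′, by d₁-approximation. It also suffices to consider K=K′=𝕋: embed the finite sets of values in 𝕋, and round the resulting maps h_n.

## 3. Generators with values in a subshift

In this section, up to Corollary 3.5, X⊂K^Γ is a TSSM subshift on which Γ acts faithfully, and R is as in (∗). Call f:Y→K an *X-labelling* of an action if f̂∈X almost everywhere.

**Proposition 3.1.** *Let a∈𝔸 be free and of zero Rokhlin entropy. Every X-labelling of a can be changed on a set of arbitrarily small measure to a generating X-labelling.*

We will store a generator on a sparse set of markers, in such a way that storing it does not change the set of markers.

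By (∗), a union of admissible partial configurations is admissible if their domains D_i are *R-separated*, meaning RD_i∩D_j=∅ for i≠j.

For a free action and a finite symmetric H∋e, call D⊂Y *H-sparse* if γD∩D=∅ for all γ∈H∖{e}. By freeness, Y can be partitioned into countably many measurable H-sparse sets. A greedy choice along this partition gives a measurable H-sparse set D with HD=Y.

**Lemma 3.2.** *For a free action, let f be a partially defined measurable map to K such that f̂(y) is admissible almost everywhere. Then f extends to an X-labelling.*

*Proof.* Partition the unlabelled set into R²-sparse sets Y₁,Y₂,…. At step n, give each y∈Y_n the least symbol that would preserve admissibility if y alone were labelled. Each window Rg contains at most one newly labelled site, so (∗) shows that admissibility is preserved. By compactness it is also preserved in the limit. ∎

**Lemma 3.3.** *Let a be free and of zero Rokhlin entropy. Suppose HD=Y for a finite H⊂Γ. Then there is B⊂D such that σ_Γ(B,D) is the whole σ-algebra.*

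*Proof.* For t∈Γ let r_t be the first return map of t to D. Let G be the countable group generated by these maps. It acts on D preserving the normalized measure m_D. If y and ty both lie in D, then r_t y=ty. So the G-orbits are the intersections of the Γ-orbits with D. They are infinite, since HD=Y.

If a Γ-invariant σ-algebra contains D, then its trace on D is G-invariant, because it makes the return times measurable. Let 𝓕 be the trace of σ_Γ(D).

Let α be a countable generating partition for a, and let β be the restriction of ⋁_{γ∈H}γ⁻¹α to D. Then

H_{m_D}(β) ≤ |H|·H_m(α)/m(D).

For a union b of atoms of β and t∈Γ we have

D∩t⁻¹b = (D∩t⁻¹D)∩r_t⁻¹b ∈ σ_G(β)∨𝓕.

For A∈α and g∈Γ, the identity HD=Y gives

D∩g⁻¹A = ⋃_{γ∈H} D∩(γ⁻¹g)⁻¹(D∩γ⁻¹A).

So σ_G(β)∨𝓕 is the whole σ-algebra of D. Since H_m(α) can be arbitrarily small, the G-action has zero Rokhlin entropy relative to 𝓕.

Take B⊂D from (Q3). The trace of σ_Γ(B,D) on D contains σ_G(B)∨𝓕, and so contains all measurable subsets of D. The translates of D cover Y, so the lemma follows. ∎

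**Lemma 3.4.** *There are arbitrarily large finite sets W⊃R with the following property. Put V=WW⁻¹R and E=V⁻¹V. There are x₀,x₁∈X, equal off R and different at e, such that*

(γx_i)|_W ≠ x_j|_W for all γ∈E∖{e} and i,j∈{0,1}.

*Proof.* By faithfulness, at least two symbols occur in X. There is a finite set J∋e such that for every h≠e some j∈J and x∈X satisfy x(j)≠x(jh). Indeed, for h∉R we can take j=e by (∗), and for the finitely many remaining h we use faithfulness.

Apply this with h=tγt⁻¹ and translate. For every t∈Γ and γ≠e we obtain an admissible pattern p_{t,γ} with two different symbols, on a domain {jt,jtγ} with j∈J.

Let T⊂Γ have n elements, and put W=R∪JT. Then |W|≥n and |E|≤|W|⁶=O(n⁶).

Choose a random partial configuration ξ₀ by giving each site, independently and uniformly, either a symbol of K or a blank. Obtain ξ by erasing every site g for which ξ₀|_{Rg} is inadmissible. By (∗), ξ is always admissible.

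Fix γ≠e and put N_t=R·dom p_{t,γ}. With probability at least q=(|K|+1)^{−2|R|}, the restriction of ξ₀ to N_t consists of p_{t,γ} and blanks. In that event ξ contains p_{t,γ}.

Each N_t has at most 2|R| elements, and each element of Γ lies in at most 2|RJ| of the sets N_t. So for large n we can select at least cn elements t∈T whose sets N_t are pairwise disjoint and disjoint from R. Here c>0 and the threshold for n do not depend on γ. The corresponding events are independent, so they all fail with probability at most (1−q)^{cn}.

For large n we have |E|(1−q)^{cn}<1. Completing a suitable ξ, we get x∈X such that

for each γ∈E∖{e} there is g∈W with g,gγ∉R and x(g)≠x(gγ).

Erase x on R, place either of two different occurring symbols at e, and complete. This is possible by R-separation, and it gives x₀ and x₁. With g as above, (γx_i)(g)=x(gγ)≠x(g)=x_j(g). ∎

*Proof of Proposition 3.1.* Take W,V,E,x₀,x₁ from Lemma 3.4. For x∈X, call g an *occurrence* if (gx)|_W∈{x₀|_W,x₁|_W}. Call g a *marker* if (gx)|_V∈{x₀|_V,x₁|_V} and g is the only occurrence in Eg. The sets Vg, for markers g, are pairwise disjoint. The set 𝔇={x∈X : e is a marker} is clopen and contains x₀.

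**Claim.** Choose a bit i(g) for each marker g of x. Define x̃ by x̃(rg)=x_{i(g)}(r) for r∈R and markers g, and x̃=x elsewhere. Then x̃∈X, and x̃ has the same markers as x.

Consider a window Wh. If it meets no rewritten set Rg, it is unchanged. Otherwise h=γg for a marker g and some γ∈W⁻¹R⊂E, and Wh⊂Vg. On Vg, each of x and x̃ is a translate of x₀|_V or x₁|_V. So x̃|_{Wh} is admissible, and x̃∈X by (∗). Moreover, in this second case Lemma 3.4 shows that in both configurations h is an occurrence exactly when γ=e. Thus x and x̃ have the same occurrences.

It follows that markers remain markers. Suppose h is the only occurrence in Eh but is not a marker of x. Then Vh misses Vg for every marker g, so nothing changes on Vh and h is not a marker of x̃. This proves the claim.

Now let f be an X-labelling and ε>0. Choose W so large that |R|/|V|<ε. Choose a finite V′∋e such that every x∈X agreeing with x₀ on V′ lies in 𝔇.

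Take a finite symmetric H⊃V′⁻¹RV′ and an H-sparse set D₀ with HD₀=Y. If H⊃F⁻¹F then m(D₀)≤1/|F|. So by enlarging H we may assume |RV′|·m(D₀)<ε.

Erase f on RV′D₀. Then give vy the label x₀(v), for v∈V′ and y∈D₀. This partial labelling is admissible by R-separation. Extend it to an X-labelling f₁ by Lemma 3.2.

The set D=f̂₁⁻¹(𝔇) contains D₀, so HD=Y. Its translates by elements of V are disjoint, so m(D)≤1/|V|. Take B⊂D from Lemma 3.3. Define

f₂(ry)=x_{1_B(y)}(r) for r∈R and y∈D, and f₂=f₁ elsewhere.

By the claim, f₂ is an X-labelling and D=f̂₂⁻¹(𝔇). Also B={y∈D : f₂(y)=x₁(e)}. Hence f₂ is generating. It differs from f on a set of measure less than 2ε. ∎

**Corollary 3.5.** *Let K be any alphabet.*

*(a) The generating pairs are residual in 𝔸×L(Y,K).*

*(b) If O⊂M_K is dense and open, so is Φ⁻¹(O).*

*Proof.* (a) The generating pairs form a G_δ set, so we need density. Approximate a by a free action of zero Rokhlin entropy, using (Q1) and (Q2). Approximate f by a map into a finite K₀⊂K with |K₀|≥2. Then apply Proposition 3.1 to K₀^Γ.

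(b) By (a), it suffices to approximate a generating pair (a,f) by members of Φ⁻¹(O). Take ν_n∈O converging to μ=law(a,f).

There are measure isomorphisms θ_n:Y→(K^Γ,ν_n)×[0,1] whose first coordinates ψ_n converge to f̂ in measure. To see this, partition K^Γ into finitely many sets Q_i of small diameter with μ-null boundaries. Since ν_n(Q_i)→μ(Q_i), we can map all but o(1) of f̂⁻¹(Q_i) into Q_i×[0,1]. Now let the diameters tend to zero slowly.

Let a_n be the pullback under θ_n of shift×identity, and put f_n(y)=ψ_n(y)(e). Then law(a_n,f_n)=ν_n and f_n→f. For u∈C(K^Γ) and γ∈Γ,

‖u∘f̂∘a_n^γ − u∘f̂∘a^γ‖₂ ≤ ‖u∘f̂ − u∘ψ_n‖₂ + ‖u∘γ∘ψ_n − u∘γ∘f̂‖₂ → 0.

The functions u∘f̂ are dense in L²(Y), because (a,f) is generating. So a_n→a. ∎

## 4. Proofs of Theorems 1 and 3 and Corollary 5

Let O⊂M_𝕋 be open. Say that an action a on Z *passes* O if the open set {h∈L(Z,𝕋) : law(a,h)∈O} is dense. This is a dynamical property. It is an analogue of the Vaught transform used in [GH], and of omitting types in model theory.

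For a Lipschitz map φ:K^Γ→𝕋 and δ>0, put

𝒯(O,φ,δ) = {μ∈M_K : some h:K^Γ→𝕋 has ∫d(φ,h)dμ<δ and law(μ,h)∈O}.

This set is open, because a witness h can be taken continuous.

Fix a countable uniformly dense family of real Lipschitz functions on K^Γ and reduce it mod 1. The resulting family is dense in L((K^Γ,μ),𝕋) for every μ. So μ passes O exactly when it lies in 𝒯(O,φ,δ) for all φ in this family and all rational δ>0. In particular, passing O is a G_δ condition on M_K.

**Lemma 4.1.**

*(a) If a dynamical property 𝒞 is residual in 𝔸, there are dense open sets O_n⊂M_𝕋 such that every action passing all O_n has 𝒞.*

*(b) If O⊂M_𝕋 is dense and open, then a generic a∈𝔸 passes O, and the measures passing O are dense in every M_K.*

*(c) A generic a∈𝔸 is e.c.*

*Proof.* (a) By (Q1), choose dense open sets O_n such that all members of ⋂O_n have 𝒞. Suppose a passes every O_n. By (2.1) and Baire's theorem there is a generating h with law(a,h)∈⋂O_n. Then a≅law(a,h) has 𝒞.

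(b) The first assertion follows from Corollary 3.5(b) and the Kuratowski–Ulam theorem. By Corollary 3.5(a), the generating pairs (a,f) with a passing O are then dense in 𝔸×L(Y,K). Their images under Φ pass O and are dense in M_K.

(c) For 𝒲 in a countable base of M_{𝕋×𝕋}, let G_𝒲 be the set of ν∈M_𝕋 such that law(ν,(x(e),h))∈𝒲 for some h:𝕋^Γ→𝕋. This set is open, since h can be taken continuous.

The first marginal of any λ∈𝒲 lies in the closure of G_𝒲. Indeed, write λ=law(a,(f,h)) and perturb f to a generating map by (2.1).

A generic ν lies on the boundary of no G_𝒲. If such a ν is the first marginal of a member of 𝒲, it therefore belongs to G_𝒲. This is the e.c. condition for f=x(e). Applying f̂ to the first coordinate gives the condition for every continuous f:𝕋^Γ→𝕋, and d₁-approximation gives it for every f. So a generic ν∈M_𝕋 is e.c. Now apply (Q1). ∎

The next lemma adapts the Foreman–Rudolph–Weiss argument.

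**Lemma 4.2.** *Let Ω be a setting. Suppose that for every dense open O⊂M_𝕋, the set {ω : μ_ω passes O} is dense. Then Ω is equivalent to 𝔸.*

*Proof.* These sets are dense G_δ sets. By Lemma 4.1(a), a property residual in 𝔸 is residual in Ω. By complementation the same holds for "meager".

Conversely, let 𝒞 be Baire measurable and nonmeager in Ω. Then it holds on some nonmeager G_δ set G⊂Ω. Let 𝒞′⊂𝒞 be the property of being isomorphic to μ_ω for some ω∈G. In 𝔸, it is the projection of the Borel set

{(a,f,ω) : (a,f) is generating, ω∈G, law(a,f)=μ_ω}.

So 𝒞′ is analytic, hence Baire measurable, in 𝔸. It is not meager in 𝔸, because it is not meager in Ω. By the zero–one law it is residual in 𝔸, and so is 𝒞.

Thus "residual" has the same meaning in both spaces, and so does "meager". A property that is Baire measurable in either space is meager or residual in both. ∎

*Proof of Theorem 3.* For M_K, combine Lemmas 4.1(b) and 4.2.

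Let X be TSSM and faithful. The set M(X) is nonempty by Lemma 3.2. Fix μ∈M(X) and a dense open O⊂M_𝕋. Since Φ is continuous and onto, there are pairs (a_n,f_n) with law(a_n,f_n)→μ in which each a_n is free, has zero Rokhlin entropy and passes O.

Erase f_n at those y for which f̂_n(y)|_R is inadmissible. The measure of the erased set tends to 0, and what remains is admissible by (∗). By Lemma 3.2 and Proposition 3.1, there are generating X-labellings f_n′ of a_n with d₁(f_n,f_n′)→0. The measures law(a_n,f_n′) lie in M(X), pass O and converge to μ. Apply Lemma 4.2. ∎

*Proof of Theorem 1.*

**(a)⇒(b).** By Lemma 4.1(c), μ_ω is e.c. for generic ω. So the property of being isomorphic to a member of U^ec is nonmeager in Ω, and hence in 𝔸.

**(b)⇒(c).** Let (f_j) be dense in L(Y,K). Let 𝔸_j be the set of a for which some f satisfies d₁(f,f_j)<ε/2 and law(a,f)∈U^ec. By (b), some 𝔸_j is nonmeager. Then

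𝔸_j × {f : d₁(f,f_j)<ε/2}

is somewhere dense, and Φ maps it into N_ε(U^ec). By Corollary 3.5(b), preimages of nowhere dense sets under Φ are nowhere dense. So N_ε(U^ec) is somewhere dense.

**(c)⇒(a).** Fix a dense open O, a Lipschitz φ and δ>0. By Baire's theorem and Lemma 4.2, it suffices to show that the open set {ω : μ_ω∈𝒯(O,φ,δ)} meets every nonempty open U⊂Ω.

Choose ε>0 with ε·Lip(φ)<δ/2. By Lemma 4.1(b), the open set 𝒯(O,φ,δ/2) is dense. By (c), it contains some ν∈N_ε(U^ec). Let h′ be a witness for ν. Choose μ∈U^ec and a joining λ of μ and ν of cost less than ε. Then

∫d(φ(x),h′(z)) dλ ≤ Lip(φ)∫d_Γ dλ + ∫d(φ,h′) dν < δ.

Thus the extension λ of μ carries a 𝕋-valued function that is within δ of φ and whose process law lies in O. Both requirements are open conditions on the joint process law of φ and that function. Since μ is e.c., some function h on (K^Γ,μ) satisfies them too. Hence μ∈𝒯(O,φ,δ). ∎

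*Proof of Corollary 5.* Take O_n from Lemma 4.1(a). A generic a passes every O_n. Let π be a factor map from such an a onto an e.c. action b on Z.

Given φ∈L(Z,𝕋) and δ>0, choose h′ within δ of φ∘π with law(a,h′)∈O_n. Since b is e.c., there is h within δ of φ with law(b,h)∈O_n. So b passes every O_n, and b has 𝒞.

Free actions of amenable groups are e.c. by Lemma 5.1(a) below. A generic transformation is weakly mixing, so its nontrivial factors are free. ∎

## 5. Amenable groups

In this section Γ is amenable. A finite set S is *(F,δ)-invariant* if |{g∈S : Fg⊄S}|≤δ|S|.

Apply (Q4) to the Bernoulli shift on [0,1]^Γ. We get finite relations 𝓡_k, and we choose a measurable transversal for each. A random point y then gives a partition τ_k of Γ into finite *tiles*: g and g′ share a tile if gy and g′y are 𝓡_k-related. The *centre* of a tile is its unique element c with cy in the transversal.

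Write τ_k(g) for the tile containing g and c_k(g) for its centre. The law of this centred tiling is invariant under right translation. For all finite F and all δ>0, as k→∞,

(5.1) P(F⊂τ_k(e))→1 and P(τ_k(e) is (F,δ)-invariant)→1.

The first limit is immediate from (Q4). The second follows by Markov's inequality, because P(F⊄τ_k(e)) equals the expected proportion of g∈τ_k(e) with Fg⊄τ_k(e).

The next lemma collects known consequences of (Q4); compare [GST], where (a) is credited to Berenstein and Henson. We include proofs.

**Lemma 5.1.**

*(a) Every free action is e.c.*

*(b) Factors of i.i.d. processes are dense in M_K.*

*(c) Let λ∈M_{K×K} have first marginal μ, and let μ_n→μ. Then there are λ_n∈M_{K×K} with first marginals μ_n and λ_n→λ. In particular, the first marginal map is open.*

*Proof.* (a) Let a be a free action on Z, which is then nonatomic. Let π,f,h′ be as in the definition of e.c., with f and h′ finite-valued. Given a finite F and η>0, use (Q4) to find a finite subrelation such that Fy lies in the class of y outside a set of measure η.

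Partition a transversal into countably many sets B_j on which the shape S_j={g : gy is in the class of y} and the name (f(gy))_{g∈S_j} are constant. The sets gB_j, for g∈S_j, partition Z. By nonatomicity we can define h so that (h(gy))_{g∈S_j} has the same distribution on B_j as (h′(gy′))_{g∈S_j} has on π⁻¹B_j.

Whenever Fg⊂S_j, the F-names of (f,h) on gB_j and of (f∘π,h′) on π⁻¹(gB_j) have the same distribution. So the two F-marginals differ by at most η in total variation.

(b) Let b be the Bernoulli shift and ν∈M_K. Apply (a) to the extension b×ν→b.

(c) For each finite S∋e, choose probability kernels κ_{n,S} from K^S to K^S such that μ_n|_S⊗κ_{n,S}→λ|_S. They are obtained by gluing λ|_S to an optimal coupling of μ_n|_S and μ|_S.

Sample x∼μ_n independently of τ_k. Independently on each tile Sc with centre c, sample (z(sc))_{s∈S} from κ_{n,S} applied to (x(sc))_{s∈S}. The law λ_{n,k} of (x,z) is invariant and has first marginal μ_n.

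Conditioned on any tiling with F⊂τ_k(e), the F-marginal converges to λ|_F as n→∞. By dominated convergence and (5.1), λ_{n,k(n)}→λ if k(n)→∞ slowly enough. ∎

Write Fix γ={x : γx=x}. For ν∈M_K put Δ(ν)=∬d(z(e),z′(e)) dν(z)dν(z′). This is a continuous function of ν.

**Lemma 5.2.** *Let ν be a factor of an i.i.d. process, μ∈M_K, γ≠e and g₀∈Γ. Then*

μ(Fix γ)·∫d(z(g₀),z(g₀γ)) dν ≤ 4 d̄(μ,ν).

*Proof.* Put u_g(z)=d(z(g),z(gγ)), and let λ be an optimal joining of μ and ν. If x∈Fix γ then x(g)=x(gγ) for all g. So by the triangle inequality,

(5.2) ∫1_{Fix γ}(x) u_g(z) dλ ≤ 2 d̄(μ,ν) for every g.

It suffices to find g_n such that u_{g_n} converges weakly in L²(ν) to a constant that is at least ½∫u_{g₀}dν.

Suppose the centralizer of γ is infinite. Take distinct elements t_n of it and put g_n=g₀t_n. Then u_{g_n}(z)=u_{g₀}(t_nz). Since ν is mixing, this converges weakly to ∫u_{g₀}dν.

Suppose the centralizer is finite. Take any distinct g_n. Then g_nγg_n⁻¹ eventually leaves every finite set. So for each finite F, the sets F, Fg_n and Fg_nγ are eventually pairwise disjoint. Approximate z(e) and a given test function by functions of finitely many i.i.d. coordinates. It follows that u_{g_n} converges weakly to Δ(ν). The triangle inequality through an independent copy of z(e) gives ∫u_{g₀}dν≤2Δ(ν). ∎

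*Proof of Theorem 2.*

**Sufficiency.** Assume (i) and (ii). We first show that the free measures are dense in M(X).

Fix γ≠e. By (i), there is g₀ such that ∫d(x(g₀),x(g₀γ))dμ>0 for some μ∈M(X). By convexity this inequality holds on a dense open subset of M(X). Let μ₀ be any stable measure in that subset.

Take factors of i.i.d. processes ν_n→μ₀. By stability there are μ_n∈M(X) with d̄(μ_n,ν_n)→0. Then μ_n→μ₀, and Lemma 5.2 gives μ_n(Fix γ)→0. So each set {μ∈M(X) : μ(Fix γ)<1/j} is dense. It is open, because Fix γ is closed. By Baire's theorem the free measures are dense.

Now we verify Theorem 1(c). Let U⊂M(X) be nonempty and open, and let ε>0. Choose a stable measure in U. Since d̄ dominates a weak* metric, this measure has a neighbourhood O in M_K with O⊂N_ε(U).

Let ν∈O. Choose μ∈U and a joining λ of μ and ν of cost less than ε. Take free measures μ_n∈U converging to μ, and lift them to λ_n→λ by Lemma 5.1(c). For large n, the cost of λ_n is less than ε. By Lemma 5.1(a), its second marginal then lies in N_ε(U^ec). These marginals converge to ν. So N_ε(U^ec) is dense in O, and Theorem 1 applies.

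**Necessity.** Condition (i) holds because freeness is residual.

For (ii), put C_ε={ν∈M_K : d̄(ν,M(X))≤ε}. This set is closed, by compactness of M(X) and lower semicontinuity of d̄. A measure in M(X) is stable exactly when it is interior to every C_ε. By Baire's theorem, it suffices to show that the interior of C_{2ε} meets each nonempty open U⊂M(X).

By Theorem 1(c), N_ε(U) is dense in some nonempty open O⊂M_K. Then O⊂C_ε. Consider the open set of λ∈M_{K×K} with cost less than ε and second marginal in O. By Lemma 5.1(c), the first marginals of these λ form an open subset of M_K. This subset lies in C_{2ε}. It meets U, because O meets N_ε(U).

**The torsion-free case.** Clearly (i) fails if M(X) is a single point mass. Conversely, suppose that (ii) holds and that (i) fails for some γ of infinite order.

Let μ₀ be stable, and take ν_n and μ_n as above. Since μ_n is carried by Fix γ, we have ∫d(z(e),z(γ^j))dν_n≤2d̄(μ_n,ν_n) for every j. Letting j→∞ and using mixing gives Δ(ν_n)≤2d̄(μ_n,ν_n). So Δ(μ₀)=0.

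By (ii), Δ vanishes on M(X). Hence every member of M(X) is a point mass, and by convexity there is only one. ∎

## 6. Specification and algebraic actions

Let X be a compact metric Γ-space, viewed inside X^Γ. Until the final example, Γ is amenable.

Say that X has *mean tracing* if for every ε>0 there are a finite F and δ>0 with the following property. For finitely many disjoint (F,δ)-invariant finite sets S_i and any points x_i∈X, there is x∈X with

Σ_i Σ_{g∈S_i} d(gx,gx_i) ≤ ε Σ_i |S_i|.

*Specification* [CL] asks that for each ε there be a finite F such that d(gx,gx_i)≤ε can be achieved for all i and all g∈S_i, whenever FS_i∩S_j=∅ for i≠j. It implies mean tracing: apply it to the interiors {g∈S_i : Fg⊂S_i}.

We will show that every invariant measure is stable in cases (a) and (b) of Corollary 4. For ℤ-subshifts with specification with sublinear gaps, this is [Au, Proposition 3.4].

For z∈X^Γ define

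z^{(k)}(g) = g·c_k(g)⁻¹·z(c_k(g)).

On each tile of τ_k, this is the piece of orbit that agrees with z at the centre. If z∼ν is independent of τ_k, the law ν^{(k)} of z^{(k)} is invariant, and

d̄(ν,ν^{(k)}) ≤ Σ_{c∈Γ} P(c_k(e)=c) ∫d(z(e),c⁻¹z(c)) dν.

For fixed k, the right side is continuous in ν and vanishes on M(X). Hence every member of M(X) is stable provided that

(6.1) sup_{ν∈M_X} d̄(ν^{(k)},M(X)) → 0 as k→∞.

*Proof of Corollary 4(a).* Given ε, take F and δ from mean tracing. Fix k and ν, and let (Λ_n) be a left Følner sequence.

For each sample of (z,τ_k), choose x∈X that traces z^{(k)} on the (F,δ)-invariant tiles contained in Λ_n, with total error less than 2ε|Λ_n|. Taking the first suitable point of a countable dense set makes this choice measurable.

Average the laws of (gz^{(k)},gx) over g∈Λ_n, and pass to a subsequential limit. The limit is a joining of ν^{(k)} with a member of M(X). Since τ_k(e) is almost surely finite, the Følner property shows that the expected proportion of g∈Λ_n with τ_k(g)⊄Λ_n tends to zero. So the cost of the joining is at most

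2ε + P(τ_k(e) is not (F,δ)-invariant).

By (5.1), this gives (6.1). Apply Theorem 2. ∎

*Proof of Corollary 4(b).* Give X a bi-invariant metric, and let m_X be Haar measure. We use two standard facts about a finite partition 𝒫 of X.

- For every finite S⊂Γ, H_{m_X}(⋁_{g∈S}g⁻¹𝒫) ≥ |S|·h(m_X,𝒫). This is the infimum rule for entropy.
- Since m_X is Bernoulli, the 𝒫-process is finitely determined [OW2]. That is, ergodic processes converging to it both weak* and in entropy converge to it in d̄.

Let w∈X^Γ be an i.i.d. Haar process independent of τ_k, and let η_k be the law of w^{(k)}. It is a factor of an i.i.d. process, so it is ergodic. Given τ_k, the restrictions of w^{(k)} to the tiles are independent pieces of Haar-distributed orbits.

By (5.1), the 𝒫-process of η_k converges weak* to that of m_X. Conditioning on τ_k and using the infimum rule shows that its entropy is at least h(m_X,𝒫). By upper semicontinuity the entropies converge. So the 𝒫-processes converge in d̄. Lifting the joinings, and taking 𝒫 with atoms of small diameter, we obtain

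ε_k := d̄(η_k,m_X) → 0.

Now let ν∈M_X be arbitrary, and let z∼ν be independent of (w,τ_k). The pointwise product zw is again i.i.d. Haar and independent of τ_k. Since Γ acts by automorphisms,

z^{(k)}w^{(k)} = (zw)^{(k)}.

So both w^{(k)} and z^{(k)}w^{(k)} have law η_k. Glue an optimal joining with m_X to each of them, relatively independently. This gives an invariant joining that contains points x,x′∈X with

𝔼 d(w^{(k)}(e),x) ≤ ε_k and 𝔼 d(z^{(k)}(e)w^{(k)}(e),x′) ≤ ε_k.

The law of x′x⁻¹ belongs to M(X), and bi-invariance gives 𝔼 d(z^{(k)}(e),x′x⁻¹)≤2ε_k. This proves (6.1). A nontrivial Bernoulli action is free, so (i) holds. Apply Theorem 2. ∎

*Proof of Corollary 4(c).* If Haar measure has completely positive entropy, it is Bernoulli [RS], and (b) applies.

Suppose it does not. The Pinsker factor is a quotient group [LSW], and Haar measure on a compact group has maximal entropy. So there is a nontrivial equivariant quotient π:X→X′ on which every invariant measure has entropy zero. Fix a metric d′ on X′ and put

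Δ′(ν) = ∬d′(πz(e),πz′(e)) dν(z)dν(z′).

Let μ₀∈M(X) be stable. Take factors of i.i.d. processes ν_n→μ₀, and joinings λ_n of ν_n with members of M(X), with costs tending to zero. Bernoulli actions are disjoint from zero-entropy actions [GTW1]. So under λ_n, the process z and the point πx are independent. By the triangle inequality and uniform continuity of π,

Δ′(ν_n) ≤ 2∫d′(πz(e),πx) dλ_n → 0.

Thus Δ′ vanishes at every stable measure. But Δ′ is continuous and Δ′(m_X)>0. So the stable measures are not dense, and Theorem 2 shows that M(X) is not equivalent to 𝔸. ∎

**Example: Theorem 2 needs amenability.** Let Γ=SL₃(ℤ) act by translation on its profinite completion X. The only invariant measure is Haar measure m_X, which is free and ergodic. A generic action of a Kazhdan group is not ergodic [GW, GTW2]. So M(X) is not equivalent to 𝔸.

Nevertheless, m_X is stable. Let ν_n→m_X, and let q:X→Q be a finite quotient, with uniform measure on Q. On the product action ν_n×Q, the indicator χ of {(z,t) : q(z(e))=t} is asymptotically invariant. By property (T), its projection χ_n onto the invariant functions satisfies ‖χ−χ_n‖₂→0.

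Right translations of Q commute with this projection, so Σ_t χ_n(z,t)=1. Also χ_n≥0. Hence χ_n defines a joining of ν_n with Q in which q(z(e))=t with probability tending to 1. Lifting these joinings to X, and taking finer quotients, gives d̄(ν_n,m_X)→0.

The same example shows that "e.c." cannot be replaced by "free" in Theorem 1(c).
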